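# A sign test for the stratification of unique blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi proved that the set where a signed Radon measure has a unique blow-up with a $k$-dimensional invariant subspace is covered by countably many $k$-dimensional Lipschitz graphs, and that this subspace is the tangent plane almost everywhere. We give a short proof that looks only at the signs of finitely many integrals. It uses no quantitative estimate on the measure, and it applies unchanged to distributions.

## 1. Introduction

For a signed Radon measure $\sigma$ on $\mathbb R^n$, a point $y\in\mathbb R^n$ and $r>0$, define the unnormalized rescaling $\sigma^{y,r}$ by
$$
\sigma^{y,r}(\varphi)=\int\varphi\Big(\frac{z-y}{r}\Big)\,d\sigma(z),\qquad \varphi\in C_c(\mathbb R^n).
$$
Convergence of measures is always weak\* convergence, in duality with $C_c(\mathbb R^n)$.

Fix a signed Radon measure $\mu$. Following [DM], we say that $\mu$ has a *unique blow-up* $\mu_x$ at $x\in\operatorname{supp}\mu$ if every sequence $r_j\to0^+$ has a subsequence along which
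$$
\frac{\mu^{x,r_j}}{|\mu|(B_{r_j}(x))}\to c\,\mu_x\qquad\text{for some } c\neq0 .
$$
Here $\mu_x$ is a signed Radon measure with $\mu_x=0$ or $|\mu_x|(B_1(0))=1$. The constant $c$ may depend on the subsequence and is not assumed positive. Let $\mathcal S$ be the set of these points $x$, and put
$$
D_x=\{v\in\mathbb R^n:(\mu_x)^{v,1}=\mu_x\},\qquad 
\mathcal S^k=\{x\in\mathcal S:\dim D_x=k\}.
$$
Lemma 1 below shows that $D_x$ is a linear subspace.

**Theorem 1** (De Masi [DM, Theorem 1.1]). *For every $k\in\{0,\dots,n\}$, the set $\mathcal S^k$ is contained in a countable union of $k$-dimensional Lipschitz graphs. Moreover, the approximate tangent plane to $\mathcal S^k$ at $x$ equals $D_x$ for $\mathcal H^k$-a.e. $x\in\mathcal S^k$.*

### Previous work

Blow-ups of measures in this sense go back to Preiss [P]. Mattila [M] proved that if a positive measure has unique tangent measures almost everywhere, then they are flat almost everywhere. Del Nin [DN] proved that the points where a locally integrable function has a nonconstant $L^1$ blow-up are covered by countably many $(n-1)$-dimensional Lipschitz graphs.

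The only earlier proof of Theorem 1 that I know is the one in [DM]. It has four main ingredients:

1. a lower bound for the constants $|c|$;
2. homogeneity exponents for $\mu_x$ and $|\mu_x|$, and the resulting doubling estimates for $|\mu|$;
3. a quantitative splitting lemma, proved by compactness, for homogeneous measures at a definite distance from those with $k+1$ invariant directions;
4. a second compactness argument for the blow-ups $\mu_{y_j}$ at moving points $y_j\to x$.

### What is new

The proof below needs none of these ingredients. It replaces them by one observation. If $v\notin D_x$, then $\mu_x$ and its translate by $v$ are linearly independent, so some test function has integrals of *opposite signs* against them.

Signs are unaffected by positive normalizing factors, so these factors never have to be estimated. The test functions can be taken from a countable set, so they themselves index the Lipschitz graphs. Blow-ups at different points are never compared. As a by-product, the theorem extends to vector-valued distributions (Theorem 2).

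Two features of the argument are inherited. The first is the standard scheme, used in [DN] and [DM], of decomposing a set according to a property valid at all small scales and then comparing two points at the scale of their distance. The second is that a unique blow-up is dilation invariant up to a factor ([M, Lemma 2.5], [DM, Lemma 3.2]), which we reprove. No result of these three papers is assumed.

## 2. Standard facts

From the definition of $\mathcal S$ we use only that, for $x\in\mathcal S$, the measure $\nu=\mu_x$ has the following property.

> **(U)** Every sequence $r_j\to0^+$ has a subsequence along which $a_j\mu^{x,r_j}\to\nu$ for some nonzero real numbers $a_j$.

We also use three elementary facts.

**(A)** $(\sigma^{y,r})^{v,s}=\sigma^{y+rv,\,rs}$.

**(B)** If $\sigma_j\to\sigma$, $y_j\to y$ and $r_j\to r>0$, then $\sigma_j^{y_j,r_j}\to\sigma^{y,r}$. Indeed, the rescaled test functions converge uniformly and are supported in a fixed compact set. On that set the total variations of the $\sigma_j$ are bounded, by the Banach–Steinhaus theorem.

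**(C)** There is a countable set $\Phi\subset C_c(\mathbb R^n)$ such that every test function is a uniform limit of members of $\Phi$ supported in a common compact set.

Write $P_V$ for the orthogonal projection onto a linear subspace $V$. A *$k$-dimensional Lipschitz graph* is a set $\Gamma=\{z+f(z):z\in V\}$ with $\dim V=k$ and $f:V\to V^\perp$ Lipschitz. For $k=0$ it is a point. By Kirszbraun's theorem [F, 2.10.43], a Lipschitz map from a subset of $V$ to $V^\perp$ extends to $V$ with the same constant. By Rademacher's theorem [F, 3.1.6], $\Gamma$ has a tangent plane $T_x\Gamma$, the graph of the differential of $f$, at $\mathcal H^k$-a.e. point $x$.

The approximate tangent plane has its usual meaning [AFP, §2.11]. If $E$ is covered by countably many $k$-dimensional Lipschitz graphs, then $T_xE$ is characterized, up to $\mathcal H^k$-null sets, by locality:
$$
T_xE=T_x\Gamma\quad\text{for $\mathcal H^k$-a.e. }x\in E\cap\Gamma,\text{ for every such graph }\Gamma. \tag{1}
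$$
This characterization requires neither measurability of $E$ nor local finiteness of its $\mathcal H^k$ measure.

## 3. The proof

**Lemma 1.** *Let $x\in\mathcal S$ and $\nu=\mu_x$. Then $D_x$ is a linear subspace. If $v\notin D_x$, then $\nu$ and $\nu^{v,1}$ are linearly independent.*

*Proof.* If $\nu=0$, then $D_x=\mathbb R^n$ and there is nothing to prove. Otherwise choose a test function $\psi$ with $\nu(\psi)\ne0$.

Fix $s>0$. Applying (U) twice, we find $r_j\to0^+$ with $a_j\mu^{x,r_j}\to\nu$ and $b_j\mu^{x,sr_j}\to\nu$. By (A) and (B), the first limit gives $a_j\mu^{x,sr_j}\to\nu^{0,s}$. Testing with $\psi$ shows that $a_j/b_j$ has a finite limit $\lambda_s$. Hence $\nu^{0,s}=\lambda_s\nu$, and $\lambda_s\neq0$ because $\nu^{0,s}\ne0$.

Now suppose that $\nu^{v,1}=c\nu$ for some $c\in\mathbb R$. By (A),
$$
\lambda_s\,\nu^{v/s,1}=(\nu^{0,s})^{v/s,1}=(\nu^{v,1})^{0,s}=c\lambda_s\,\nu .
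$$
So $\nu^{v/s,1}=c\nu$ for all $s>0$, and letting $s\to\infty$ gives $c=1$. Thus $v$ and all its positive multiples lie in $D_x$. This proves the second assertion. It also proves the first, since $D_x$ is an additive group by (A). $\square$

For a nonempty finite set $F\subset\Phi$, define
$$
u_F(y,r)=\min_{\varphi\in F}\mu^{y,r}(\varphi).
$$

**Lemma 2** (sign test). *Let $x\in\mathcal S$, and let $K\subset\mathbb R^n\setminus D_x$ be nonempty and compact. Then there are a nonempty finite set $F\subset\Phi$ and $\rho>0$ such that*
$$
u_F(x,r)>0>u_F(x+rv,r) \tag{2}
$$
*for all $v\in K$ and $0<r<\rho$.*

*Proof.* Since $D_x\ne\mathbb R^n$, the measure $\nu=\mu_x$ is nonzero. Choose $\psi$ with $\nu(\psi)\neq0$. By (U), the continuous function $r\mapsto\mu^{x,r}(\psi)$ cannot vanish along a sequence tending to $0$. It therefore has constant sign for small $r$. Replacing $\nu$ by $-\nu$ if necessary, we may assume that this is the sign of $\nu(\psi)$. Then the numbers $a_j$ in (U) are always positive for large $j$.

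Let $v\in K$. By Lemma 1, the linear map $\varphi\mapsto(\nu(\varphi),\nu^{v,1}(\varphi))$ is onto $\mathbb R^2$. So by (C) some $\varphi\in\Phi$ satisfies
$$
\nu(\varphi)>0>\nu^{v,1}(\varphi).
$$
By (B), the same $\varphi$ works in a neighbourhood of $v$. Since $K$ is compact, we obtain a finite set $F\subset\Phi$ with
$$
\min_{\varphi\in F}\nu(\varphi)>0>\min_{\varphi\in F}\nu^{v,1}(\varphi)\qquad\text{for all }v\in K. \tag{3}
$$

If no $\rho$ works for this $F$, then (2) fails at pairs $(r_j,v_j)$ with $r_j\to0^+$ and $v_j\in K$. Along a subsequence, $v_j\to v\in K$ and $a_j\mu^{x,r_j}\to\nu$ with $a_j>0$. By (A) and (B), also $a_j\mu^{x+r_jv_j,r_j}\to\nu^{v,1}$. Hence $a_ju_F(x,r_j)$ and $a_ju_F(x+r_jv_j,r_j)$ converge to the two minima in (3). So (2) holds at $(r_j,v_j)$ for large $j$, a contradiction. $\square$

**Proof of Theorem 1.** For $k=n$, the graph $\mathbb R^n$ gives both assertions. Let $k<n$ and $0<\varepsilon<1/2$. Fix a countable dense family $\mathcal V$ of $k$-dimensional linear subspaces, and for $V\in\mathcal V$ put
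$$
K_V=\{v:\ |v|=1,\ |P_{V^\perp}v|\ge\varepsilon\}.
$$
Given $V\in\mathcal V$, a nonempty finite set $F\subset\Phi$, and an open ball $B$ with rational centre and radius, let $A(V,F,B)$ be the set of $x\in\mathcal S^k\cap B$ such that

- $\|P_V-P_{D_x}\|<\varepsilon$ in operator norm, and
- (2) holds for all $v\in K_V$ and $0<r<\operatorname{diam}B$.

These countably many sets cover $\mathcal S^k$. Indeed, given $x\in\mathcal S^k$, choose $V$ satisfying the first condition. Then $K_V\cap D_x=\emptyset$, so Lemma 2 provides $F$ and $\rho$, and we take $B\ni x$ of diameter less than $\rho$.

*Each set lies in a graph.* Let $x\neq y$ belong to $A=A(V,F,B)$. Write $y=x+rv$ with $|v|=1$ and $0<r<\operatorname{diam}B$. The first inequality of (2), at $y$, gives $u_F(y,r)>0$. If $v$ were in $K_V$, the second inequality of (2), at $x$, would give $u_F(y,r)<0$. So $v\notin K_V$, that is, $|P_{V^\perp}(y-x)|<\varepsilon|y-x|$. Since $\varepsilon<1/2$, it follows that
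$$
|P_{V^\perp}(y-x)|\le2\varepsilon\,|P_V(y-x)| .
$$
Thus $A$ is the graph of a $2\varepsilon$-Lipschitz map $P_V(A)\to V^\perp$. Extending this map, we find a $2\varepsilon$-Lipschitz graph $\Gamma\supset A$ over $V$. This proves the first assertion.

*Tangent planes.* By (1), for $\mathcal H^k$-a.e. $x\in A$ the plane $T_x\mathcal S^k=T_x\Gamma$ is the graph of a linear map $V\to V^\perp$ of norm at most $2\varepsilon$. Every unit vector $w\in T_x\mathcal S^k$ then satisfies
$$
\operatorname{dist}(w,D_x)\le|w-P_Vw|+|P_Vw-P_{D_x}w|\le3\varepsilon .
$$
Since countably many sets $A$ cover $\mathcal S^k$, this bound holds at $\mathcal H^k$-a.e. $x\in\mathcal S^k$. Taking $\varepsilon=1/3,1/4,\dots$ gives $T_x\mathcal S^k\subset D_x$ almost everywhere. Both spaces have dimension $k$, so they are equal. $\blacksquare$

## 4. Extension to distributions

Let $\mu$ now be an $\mathbb R^N$-valued distribution on $\mathbb R^n$, viewed as a real linear functional on $C_c^\infty(\mathbb R^n;\mathbb R^N)$. Set $\mu^{y,r}(\varphi)=\mu\big(\varphi((\cdot-y)/r)\big)$. Let $\mathcal S$ be the set of points $x$ at which (U) holds, with convergence in the sense of distributions, for some distribution $\nu\ne0$. For such $x$, put $D_x=\{v:\nu^{v,1}=\nu\}$.

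**Theorem 2.** *The set $D_x$ is a linear subspace that does not depend on the choice of $\nu$. Both conclusions of Theorem 1 hold for $\mathcal S^k=\{x\in\mathcal S:\dim D_x=k\}$.*

*Proof.* If two nonzero distributions $\nu,\nu'$ satisfy (U) at $x$, then $a_j\mu^{x,r_j}\to\nu$ and $b_j\mu^{x,r_j}\to\nu'$ along a common sequence. As in Lemma 1, $a_j/b_j$ converges. So $\nu$ and $\nu'$ are proportional and define the same $D_x$.

The only properties of measures used in Section 3 are (U), (A), (B) and (C). Identity (A) is unchanged. Property (B) follows from the Banach–Steinhaus theorem for distributions: if $\sigma_j\to\sigma$ as distributions and $\varphi_j\to\varphi$ in $C_c^\infty$, then $\sigma_j(\varphi_j)\to\sigma(\varphi)$ [H, Theorem 2.1.8]. Property (C) holds with convergence in $C_c^\infty$, because the smooth functions supported in a given closed ball form a separable Fréchet space. Hence Section 3 applies word for word. $\square$
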